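\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\titleformat{\section}[block]{\Large\bfseries}{\thesection.}{3pt}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}[.]

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\law{\mathcal{L}}
\newcommand\tL{\tilde{L}}
\newcommand\tR{\tilde{R}}
\newcommand\bV{\mathbf{V}}
\newcommand\bU{\mathbf{U}}
\newcommand\bv{\mathbf{v}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of uniform propagation of chaos for wealth redistribution}
\author{Claude}
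\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ agents who trade in random pairs according to the linear rule of Matthes and Toscani. When every trade conserves wealth, Cortez \cite{cortez2018} proved that their empirical measure approximates the solution of the kinetic equation uniformly in time, with rate $N^{-1/3}$ in squared $2$-Wasserstein distance. We give a short and elementary proof of this theorem, based on Duhamel's formula in Zolotarev's metric, in which the gain operator is a contraction. Under the same hypotheses it yields the rate $N^{-1/2}$, which is optimal. We also shorten the proof of the companion theorem of \cite{cortez2018}, on the degeneracy of moments when wealth is conserved only on average.
\end{abstract}

\section{Introduction}

\subsection{Kinetic model of trading}

In the model of Matthes and Toscani \cite{matthes-toscani}, a trade between two agents acts on their fortunes by
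\begin{equation}
\label{eq:rule}
(v,v_*)\mapsto(v',v_*')=(Lv+Rv_*,\ \tL v_*+\tR v),
\end{equation}
where the random coefficients are non-negative and $\E[L+\tR]=\E[\tL+R]=1$. The economy is called \emph{strictly conservative} if
\begin{equation}
\label{eq:strict}
L+\tR=\tL+R=1\qquad\text{a.s.},
\end{equation}
so that $v'+v_*'=v+v_*$ in every trade. Let $(l,r)$ be either $(L,R)$ or $(\tL,\tR)$, as decided by an independent fair coin. For probability measures $\mu,\nu$ on $\R_+=[0,\infty)$, let $Q_+(\mu,\nu)$ be the law of $lX+rY$, where $X\sim\mu$, $Y\sim\nu$ and $(l,r)$ are independent. The wealth distribution of an infinite population obeys $\partial_tf_t+f_t=Q_+(f_t,f_t)$, that is,
\begin{equation}
\label{eq:kinetic}
f_t=e^{-t}f_0+\int_0^te^{s-t}Q_+(f_s,f_s)\,ds.
\end{equation}

\subsection{Finite population}

A population of $N\geq2$ agents is described by a jump process $\bV_t=(V_t^1,\ldots,V_t^N)$. At each ring of a Poisson clock of rate $N/2$, a uniformly chosen ordered pair of distinct agents performs the trade \eqref{eq:rule} with a fresh copy of the coefficients. The clock, the pairs, the coefficients and $\bV_0$ are independent. We write $\bar\bv=\frac1N\sum_i\delta_{v^i}$ for the empirical measure of $\bv\in\R^N$. \emph{Uniform propagation of chaos} means that $\bar\bV_t$ is close to $f_t$ for large $N$, with an error that does not grow with $t$.

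\subsection{Aim and method}

Cortez \cite{cortez2018} proved two main results about this system. The first says that its moments degenerate as $t\to\infty$ unless $L+R+\tL+\tR=2$ a.s. The second \cite[Theorem 13]{cortez2018}, which is much the harder and is our main concern, is uniform propagation of chaos under \eqref{eq:strict}, with rate $N^{-1/3}$.

The proof in \cite{cortez2018} couples the particles to $N$ nonlinear processes, driven by a measurable family of optimal transport maps. These processes are dependent, so a second coupling is used to make $k$ of them independent. A comparison between $k$-particle marginals and empirical measures, the theorem of Fournier and Guillin \cite{fournier-guillin}, the choice $k\sim N^{2/3}$ and a nonlinear Gr\"onwall lemma complete the argument.

None of these steps is needed here. We observe that the empirical measure itself satisfies \eqref{eq:kinetic} up to a small error, and we measure this error by testing against the functions $(v-x)_+$ and integrating over $x$. In this metric $Q_+$ is a contraction, so errors do not accumulate in time. Since the metric is an integral rather than a supremum over test functions, the size of the error follows from the variance of a real-valued martingale. Finally, the metric dominates the squared Wasserstein distance. Apart from textbook facts on jump processes and couplings, we take from the literature only that $f_t$ exists, keeps its mean and has bounded second moment.

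\subsection{Earlier work}

The coupling method of \cite{cortez2018} is due to Cortez and Fontbona \cite{cortez-fontbona}, and we know of no other proof of the theorem in this generality. Cao, Jabin and Motsch \cite{cao-jabin-motsch} prove propagation of chaos by a martingale method for one strictly conservative rule, uniform reshuffling, and cite \cite{cortez2018} for uniformity in time. The uniform results of \cite{cao-cortez,cao-jabin} concern exchanges of one dollar at a time, which are not of the form \eqref{eq:rule}.

The ingredients of our proof are known separately. Norris \cite{norris} and Heydecker \cite{heydecker} treat the empirical measure of the hard spheres Kac process as a noisy solution of the Boltzmann equation. Deriving time-uniform bounds from the stability of the limit equation is the strategy of Mischler and Mouhot \cite{mischler-mouhot}. The metric is Zolotarev's \cite{zolotarev}, extended to measures with different means as in \cite{belili-heinich}. Its contraction property is classical, both for random recursions \cite{rachev-ruschendorf} and for kinetic equations of Tjon--Wu type (see for instance \cite{kaim}). The comparison with the Wasserstein distance is Rio's inequality \cite{rio1998,rio2009}; see \cite{bolbotowski-bouchitte} for higher dimensions. Two short computations below, Proposition \ref{prop:moments} and Step 1 of the main proof, are adapted from Proposition 12 and Theorem 8 of \cite{cortez2018}. What we contribute is the combination of these ideas, and the improved rate.

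\subsection{Outline}

Section \ref{sec:mean} deals briefly with the degeneracy of moments, and is not used afterwards. In Section \ref{sec:strict} we prove uniform propagation of chaos, Theorem \ref{thm:chaos}. The Appendix contains the proofs of two deterministic lemmas about the metric.

\section{Conservation in the mean}
\label{sec:mean}

Let $M_t=\frac1N\sum_iV_t^i$. For $p>0$ set
\[
\Theta=1+\tfrac1N(L+R+\tL+\tR-2),\qquad\beta=\E\Theta^p,\qquad\gamma=\tfrac N2(1-\beta),
\]
and suppose that $\beta<\infty$. Note that $\Theta\geq0$ and $\E\Theta=1$. The following is \cite[Theorem 1]{cortez2018}. We keep the idea of its proof, which is to average over the trading pair, but apply it to a single trade instead of the whole history.

\begin{theorem}[degeneracy of moments]
\label{thm:degeneracy}
Let $\bV_0\in\R_+^N$ be exchangeable. If $0<p<1$, then
\[
\E[(V_t^1)^p]\leq\E M_t^p\leq e^{-\gamma t}\E M_0^p\qquad\forall t\geq0.
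\]
Both inequalities are reversed if $p>1$, and are equalities if $p=1$. Unless $\Theta=1$ a.s., we have $\gamma>0$ for $p<1$ and $\gamma<0$ for $p>1$, so that these moments tend to $0$ and to $\infty$ respectively when $0<\E M_0^p<\infty$; moreover, $M_t$ and $V_t^1$ then tend to $0$ a.s.
\end{theorem}

\begin{proof}
From a state $\bv$ with mean $M$, a trade of the pair $(i,j)$ leads to the mean
\[
M'=M+\tfrac1N\big[(L+\tR-1)v^i+(\tL+R-1)v^j\big],
\]
whose average over $(i,j)$ is $\Theta M$. For $p<1$, Jensen's inequality gives $\E[(M')^p]\leq\beta M^p$. Iterating, and averaging over the Poisson number of trades before time $t$, we get $\E M_t^p\leq e^{(\beta-1)Nt/2}\E M_0^p$. Also $\E[(V_t^1)^p]=\E\frac1N\sum_i(V_t^i)^p\leq\E M_t^p$. For $p>1$ convexity reverses each inequality, and for $p=1$ each is an equality. If $\Theta$ is not constant, the sign of $\gamma$ follows from the strict form of Jensen's inequality. In that case take $p=1/2$, so $0<\beta<1$, and let $M_{(n)}$ be the mean after $n$ trades. Given $\bV_0$, the sequence $\beta^{-n}M_{(n)}^p$ is a non-negative supermartingale, hence a.s.\ bounded. Therefore $V_t^1\leq NM_t\to0$ a.s.
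\end{proof}

\section{Exact conservation}
\label{sec:strict}

From now on we assume \eqref{eq:strict}. Then $l,r\in[0,1]$ and $\E[l+r]=1$, so
\[
a:=1-\E[l^2+r^2]=\E[l(1-l)+r(1-r)]\in[0,1],\qquad0\leq2\E[lr]\leq1.
\]
We also assume $a>0$. This is exactly the non-degeneracy condition of \cite{cortez2018}, which asks that $L,R,\tL,\tR$ are not all a.s.\ in $\{0,1\}$. The measure $f_0$ on $\R_+$ has mean $m$ and a finite moment of some order $q>2$, and we put
\[
\kappa=\Big(\int v^qf_0(dv)\Big)^{1/q},\qquad K=\frac{2^{q+1}\kappa}{a}.
\]
Each $f_t$ has mean $m$, and its second moment solves $y'=-ay+2\E[lr]m^2$ and is therefore bounded in time; see \cite{matthes-toscani}. We write $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$. For laws $\mu,\nu$ on $\R^k$, we let $W_2^2(\mu,\nu)$ be the minimum of $\E\frac1k\sum_i(X^i-Y^i)^2$ over all couplings of $\mu$ and $\nu$.

For $\bv\in\R^N$, let $G(\bv)$ be the law of $lv^I+rv^J$, where $(I,J)$ is a uniform pair of distinct indices, independent of $(l,r)$. Trades occur at rate $N/2$ and each replaces two atoms of mass $1/N$, so the generator $\mathcal A$ of the particle system satisfies
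\begin{equation}
\label{eq:generator}
\mathcal A\langle\bar\bv,\varphi\rangle=\langle G(\bv)-\bar\bv,\varphi\rangle.
\end{equation}
A trade cannot increase $\sum_i|v^i|$, which provides the integrability needed in each use of Dynkin's formula below.

Let $\bU_t$ be the particle system started from the law $f_0^{\otimes N}$. It is exchangeable, and its mean $\hat m=\frac1N\sum_iU_t^i$ does not depend on $t$. Evaluating at $t=0$ gives
\begin{equation}
\label{eq:mhat}
\E\hat m^q\leq\kappa^q,\qquad\E(\hat m-m)^2\leq\kappa^2/N.
\end{equation}

\begin{proposition}[moment bound]
\label{prop:moments}
We have $\E[(U_t^1)^q]\leq K^q$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Let $y(t)=\E[(U_t^1)^q]$. By convexity $(1+z)^q\leq1+2^qz$ on $[0,1]$, hence $(v+w)^q\leq v^q+w^q+2^q(v^{q-1}w+vw^{q-1})$ for $v,w\geq0$. Since $\E[l^q+r^q]\leq1-a$ and $\E[l^{q-1}r+lr^{q-1}]\leq1$, identity \eqref{eq:generator} gives
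\[
y'\leq-ay+2^q\E[(U_t^1)^{q-1}U_t^2].
\]
By exchangeability we may replace $U_t^2$ with $\frac1{N-1}\sum_{j\geq2}U_t^j\leq2\hat m$. H\"older's inequality and \eqref{eq:mhat} then yield $y'\leq-ay+aKy^{1-1/q}$. The right side is negative when $y>K^q$, and $y(0)=\kappa^q\leq K^q$.
\end{proof}

Here is the main result.

\begin{theorem}[uniform propagation of chaos]
\label{thm:chaos}
Assume \eqref{eq:strict}, $a>0$, and $\kappa<\infty$ for some $q>4$. Let $\bV_0\in\R_+^N$ satisfy $\frac1N\sum_iV_0^i=m$ a.s. Then, with a constant $C_q$ depending only on $q$,
\[
\E W_2^2(\bar\bV_t,f_t)\leq2e^{-at}W_2^2(\law(\bV_0),f_0^{\otimes N})+\frac{C_q\,\kappa^2}{a^3\sqrt N}\qquad\forall t\geq0.
\]
\end{theorem}

This contains \cite[Theorem 13]{cortez2018}, which has $4$ in place of $2$ and $N^{-1/3}$ in place of $N^{-1/2}$, and whose constant depends also on $\E[(V_0^1)^2]$.

For the proof, set $\varphi_x(v)=(v-x)_+$. On finite signed measures on $\R_+$ with finite second moment, define the seminorm
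\[
\|\sigma\|=\int_0^\infty|\langle\sigma,\varphi_x\rangle|\,dx.
\]
For a probability measure, $\|\mu\|$ is half the second moment. For two probability measures with the same mean, $\|\mu-\nu\|$ is Zolotarev's distance $\zeta_2$. In the next two lemmas, both proved in the Appendix, $\mu$ and $\nu$ are probability measures on $\R_+$ with finite second moments and with means $m_\mu$, $m_\nu$.

\begin{lemma}[contraction of the gain operator]
\label{lem:contraction}
\[
\|Q_+(\mu,\mu)-Q_+(\nu,\nu)\|\leq(1-a)\|\mu-\nu\|+\tfrac12|m_\mu^2-m_\nu^2|.
\]
\end{lemma}

\begin{lemma}[Rio's inequality]
\label{lem:rio}
$W_2^2(\mu,\nu)\leq4\|\mu-\nu\|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
\emph{Step 1: reduction to independent initial data.} Couple $\bV_0$ and $\bU_0$ optimally, and apply the same trades to both systems. By linearity, $\mathbf D_t=\bV_t-\bU_t$ also evolves by the rule \eqref{eq:rule}, and
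\[
\sum_{i\neq j}D_t^iD_t^j\leq\Big(\sum_iD_t^i\Big)^2=N^2(m-\hat m)^2.
\]
Let $g(t)=\E\frac1N\sum_i(D_t^i)^2$. From \eqref{eq:generator} with $\varphi(v)=v^2$, and \eqref{eq:mhat},
\[
g'=-ag+\frac{2\E[lr]}{N(N-1)}\,\E\sum_{i\neq j}D_t^iD_t^j\leq-ag+\frac{2\kappa^2}N.
\]
Consequently
\begin{equation}
\label{eq:step1}
\E W_2^2(\bar\bV_t,\bar\bU_t)\leq g(t)\leq e^{-at}W_2^2(\law(\bV_0),f_0^{\otimes N})+\frac{2\kappa^2}{aN}.
\end{equation}

\emph{Step 2: the noise.} In analogy with \eqref{eq:kinetic}, define a random signed measure $\eta_t$ by
\begin{equation}
\label{eq:duhamel}
\bar\bU_t=e^{-t}f_0+\int_0^te^{s-t}G(\bU_s)\,ds+\eta_t.
\end{equation}
Fix $x>0$ and let $h(x)=\sup_{s\geq0}\E[\varphi_x(U_s^1+U_s^2)^2]$. By \eqref{eq:generator} and Dynkin's formula, $X_t=e^t\langle\eta_t,\varphi_x\rangle$ is a square-integrable martingale of finite variation. Its initial value $\langle\bar\bU_0-f_0,\varphi_x\rangle$ is an average of $N$ independent centred variables, so $\E X_0^2\leq\frac1N\E[\varphi_x(U_0^1)^2]\leq h(x)/N$. A trade between $v$ and $v_*$ at time $s$ makes it jump by
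\[
\frac{e^s}N\Big([\varphi_x(v')+\varphi_x(v_*')]-[\varphi_x(v)+\varphi_x(v_*)]\Big).
\]
Both square brackets lie in $[0,\varphi_x(v+v_*)]$, because $\varphi_x$ is superadditive on $\R_+$ and $v'+v_*'=v+v_*$. Summing the squares of the jumps, which occur at rate $N/2$,
\[
\E X_t^2\leq\frac{h(x)}N+\frac N2\int_0^t\frac{e^{2s}h(x)}{N^2}\,ds\leq\frac{e^{2t}h(x)}N.
\]
Now $\varphi_x(v)^2\leq\min(v^2,v^qx^{2-q})$, and $\E(U_s^1+U_s^2)^q\leq(2K)^q$ by Proposition \ref{prop:moments}. Hence
\begin{equation}
\label{eq:pointwise}
\E|\langle\eta_t,\varphi_x\rangle|\leq\sqrt{\frac{h(x)}N}\leq\frac{2K}{\sqrt N}\min\Big(1,\Big(\frac{2K}x\Big)^{q/2-1}\Big).
\end{equation}
As $q>4$, we can integrate over $x$. With $c_q=\frac{q-2}{q-4}>1$, this gives
\begin{equation}
\label{eq:noise}
\E\|\eta_t\|\leq\frac{4c_qK^2}{\sqrt N}\qquad\forall t\geq0.
\end{equation}

\emph{Step 3: contraction.} Let $u=\sup_{t\geq0}\E\|\bar\bU_t-f_t\|$, which is finite since the second moments are bounded. Two independent uniform indices coincide with probability $1/N$, so
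\[
Q_+(\bar\bv,\bar\bv)=(1-\tfrac1N)G(\bv)+\tfrac1N\law((l+r)v^I).
\]
Both laws on the right have second moment at most $2\langle\bar\bv,v^2\rangle$, and therefore $\|G(\bv)-Q_+(\bar\bv,\bar\bv)\|\leq\frac2N\langle\bar\bv,v^2\rangle$ for $\bv\in\R_+^N$. Also, \eqref{eq:mhat} and the Cauchy--Schwarz inequality give $\frac12\E|\hat m^2-m^2|\leq\kappa^2/\sqrt N$. By Lemma \ref{lem:contraction},
\[
\E\|G(\bU_s)-Q_+(f_s,f_s)\|\leq\frac{2K^2}N+(1-a)u+\frac{\kappa^2}{\sqrt N}\qquad\forall s\geq0.
\]
Subtract \eqref{eq:kinetic} from \eqref{eq:duhamel}. Since $\int_0^te^{s-t}ds\leq1$, this bound and \eqref{eq:noise} yield
\[
u\leq(1-a)u+\frac{7c_qK^2}{\sqrt N},\qquad\text{that is,}\qquad u\leq\frac{7c_qK^2}{a\sqrt N}.
\]
Finally, the triangle inequality and Lemma \ref{lem:rio} give
\[
\E W_2^2(\bar\bV_t,f_t)\leq2\E W_2^2(\bar\bV_t,\bar\bU_t)+8u.
\]
Together with \eqref{eq:step1}, this proves the theorem with $C_q=60\cdot4^{q+1}c_q$.
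\end{proof}

\begin{remark}
\begin{itemize}
\item The exponent $1/2$ cannot be improved, already at $t=0$. Take $f_0=\frac12(\delta_1+\delta_3)$ and $\bV_0=2\bU_0/\hat m$. Then $|V_0^i-U_0^i|\leq3|\hat m-2|$, so both $W_2^2(\law(\bV_0),f_0^{\otimes N})$ and $\E W_2^2(\bar\bV_0,\bar\bU_0)$ are at most $9/N$. On the other hand $W_2^2(\bar\bU_0,f_0)=2|\hat m-2|$, whence
\[
\E W_2^2(\bar\bV_0,f_0)\geq\E|\hat m-2|-\frac9N\sim\sqrt{\frac2{\pi N}}.
\]

\item The hypothesis $q>4$ served only to integrate \eqref{eq:pointwise}. Suppose that $2<q\leq4$. The variable $\langle\eta_t,\varphi_x\rangle$ is centred and at most $\langle\bar\bU_t,\varphi_x\rangle$, so $\E|\langle\eta_t,\varphi_x\rangle|\leq2\E\varphi_x(U_t^1)\leq2K^qx^{1-q}$. Using this instead of \eqref{eq:pointwise} for $x>2KN^{1/q}$, we obtain Theorem \ref{thm:chaos} with rate $N^{-1/2}\log N$ if $q=4$, and $N^{-(q-2)/q}$ if $2<q<4$. In the latter range the rate in \cite{cortez2018} is $N^{-(q-2)/(2q-2)}$. The case $q=4$ also shows that the constant in front of $N^{-1/3}$ in \cite[Theorem 13]{cortez2018} can be chosen to depend only on $a$ and the fourth moment of $f_0$.
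\end{itemize}
\end{remark}

\section*{Appendix}

Both lemmas are versions of known results, credited in the Introduction. We prove them to keep the paper self-contained, and claim no novelty for the arguments.

\begin{proof}[Proof of Lemma \ref{lem:contraction}]
For $c>0$ and $y\geq0$ we have $\varphi_x(cv+y)=c\,\varphi_z(v)$ with $z=(x-y)/c$. Moreover $\langle\mu-\nu,\varphi_z\rangle=m_\mu-m_\nu$ when $z\leq0$. Changing variables from $x$ to $z$,
\[
\int_0^\infty\Big|\int\varphi_x(cv+y)\,(\mu-\nu)(dv)\Big|\,dx=c^2\|\mu-\nu\|+cy\,|m_\mu-m_\nu|,
\]
and this also holds for $c=0$. Average it over $(c,y)=(l,rw)$ with $w\sim\mu$, and over $(c,y)=(r,lw)$ with $w\sim\nu$, where $w$ is independent of $(l,r)$. We get
\begin{align*}
\|Q_+(\mu,\mu)-Q_+(\nu,\mu)\|&\leq\E[l^2]\,\|\mu-\nu\|+\E[lr]\,m_\mu|m_\mu-m_\nu|,\\
\|Q_+(\nu,\mu)-Q_+(\nu,\nu)\|&\leq\E[r^2]\,\|\mu-\nu\|+\E[lr]\,m_\nu|m_\mu-m_\nu|.
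\end{align*}
Add the two lines and use $\E[lr]\leq1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rio}]
Let $X,Y:(0,1)\to\R_+$ be the quantile functions of $\mu$ and $\nu$, and consider the open subsets of $(0,\infty)$
\[
A=\bigcup_s\{x:Y(s)<x<X(s)\},\qquad B=\bigcup_s\{x:X(s)<x<Y(s)\}.
\]
They are disjoint: since $X$ and $Y$ are non-decreasing, $Y(s)<x<X(s)$ and $X(s')<x<Y(s')$ would force both $s'<s$ and $s<s'$. Set
\[
\psi(x)=\dist(x,\R\setminus A)-\dist(x,\R\setminus B).
\]
Then $\psi(0)=0$, and $\psi$ is $1$-Lipschitz, because any segment from $A$ to $B$ contains a point outside both. Thus $\Psi(v):=\int_0^v\psi(x)\,dx=\int_0^\infty\psi'(x)\varphi_x(v)\,dx$ satisfies $\langle\mu-\nu,\Psi\rangle\leq\|\mu-\nu\|$.

On the open interval with endpoints $X(s)$ and $Y(s)$, the function $\psi$ has the sign of $X(s)-Y(s)$, and $|\psi|$ is at least the distance to the nearer endpoint. Hence $\Psi(X(s))-\Psi(Y(s))\geq\frac14(X(s)-Y(s))^2$. Integrating over $s\in(0,1)$ gives $\langle\mu-\nu,\Psi\rangle\geq\frac14W_2^2(\mu,\nu)$.
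\end{proof}

\begin{thebibliography}{99}

\bibitem{belili-heinich}
N.~Belili and H.~Heinich. Distances de Wasserstein et de Zolotarev. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 330:811--814, 2000.

\bibitem{bolbotowski-bouchitte}
K.~Bo{\l}botowski and G.~Bouchitt\'e. Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\R^d)$. arXiv:2511.00232, 2025.

\bibitem{cao-cortez}
F.~Cao and R.~Cortez. Uniform propagation of chaos for a dollar exchange econophysics model. \emph{European J. Appl. Math.}, 2024. arXiv:2212.08289.

\bibitem{cao-jabin}
F.~Cao and P.-E.~Jabin. From interacting agents to Boltzmann-Gibbs distribution of money. arXiv:2208.05629, 2022.

\bibitem{cao-jabin-motsch}
F.~Cao, P.-E.~Jabin and S.~Motsch. Entropy dissipation and propagation of chaos for the uniform reshuffling model. \emph{Math. Models Methods Appl. Sci.}, 33(4):829--875, 2023.

\bibitem{cortez2018}
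R.~Cortez. Particle system approach to wealth redistribution. arXiv:1809.05372, 2018.

\bibitem{cortez-fontbona}
R.~Cortez and J.~Fontbona. Quantitative propagation of chaos for generalized Kac particle systems. \emph{Ann. Appl. Probab.}, 26(2):892--916, 2016.

\bibitem{fournier-guillin}
N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields}, 162:707--738, 2015.

\bibitem{heydecker}
D.~Heydecker. Pathwise convergence of the hard spheres Kac process. \emph{Ann. Appl. Probab.}, 29(5):3062--3127, 2019.

\bibitem{kaim}
S.~J.~Kaim. Asymptotic stability of the extended Tjon--Wu model. \emph{Univ. Iagel. Acta Math.}, 45:155--173, 2007.

\bibitem{matthes-toscani}
D.~Matthes and G.~Toscani. On steady distributions of kinetic models of conservative economies. \emph{J. Stat. Phys.}, 130(6):1087--1117, 2008.

\bibitem{mischler-mouhot}
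S.~Mischler and C.~Mouhot. Kac's program in kinetic theory. \emph{Invent. Math.}, 193(1):1--147, 2013.

\bibitem{norris}
J.~Norris. A consistency estimate for Kac's model of elastic collisions in a dilute gas. \emph{Ann. Appl. Probab.}, 26(2):1029--1081, 2016.

\bibitem{rachev-ruschendorf}
S.~T.~Rachev and L.~R\"uschendorf. Probability metrics and recursive algorithms. \emph{Adv. in Appl. Probab.}, 27(3):770--799, 1995.

\bibitem{rio1998}
E.~Rio. Distances minimales et distances id\'eales. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 326:1127--1130, 1998.

\bibitem{rio2009}
E.~Rio. Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45(3):802--817, 2009.

\bibitem{zolotarev}
V.~M.~Zolotarev. Approximation of distributions of sums of independent random variables with values in infinite-dimensional spaces. \emph{Theory Probab. Appl.}, 21:721--737, 1976.

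\end{thebibliography}

\end{document}
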